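# OPTIMAL RATES FOR RECONSTRUCTING CONVEX BODIES FROM SEQUENTIAL AND FROM EXACT BRIGHTNESS MEASUREMENTS

Claude

*Autonomous unpublished manuscript*

We determine, up to logarithmic factors, how accurately an origin-symmetric convex body in $\mathbb R^n$, $n\ge3$, can be recovered from $k$ noisy values of its brightness function when each direction may be chosen in the light of the earlier measurements. The optimal rate in the Hausdorff metric is $k^{-2/(4n-3)}$, which is $k^{-2/9}$ in three dimensions. We give an algorithm that attains it, prove that no procedure does better, and show that it cannot be reached with directions fixed in advance.

For exact measurements, we show that two such bodies whose brightness functions agree on a $\Delta$-net of directions are within distance $\Delta^{2/n}$ of each other, again up to a logarithmic factor, and that the exponent is best possible. The bodies are assumed only to lie between two fixed balls.

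**1. Introduction.** The brightness function of a convex body records the volumes of its shadows on hyperplanes. By Aleksandrov's projection theorem, it determines an origin-symmetric body. Gardner and Milanfar [11] turned this theorem into an algorithm, and Gardner, Kiderlen and Milanfar [10] proved that the algorithm still converges when the measurements are noisy. For $k$ measurements in $\mathbb R^3$ they obtained a Hausdorff error of order about $k^{-1/30}$, a rate they did not expect to be optimal.

Their proof first estimates the brightness function in $L_2$. It then applies the stability theorem of Campi [6] and Bourgain and Lindenstrauss [3], with Hölder exponent just below $2/(n(n+4))$. Kiderlen [16] later replaced this number by $2/(n(n+1))$, and Böröczky, Machado and Ramos [2] recently found the sharp exponent in a closely related stability theorem for Minkowski's problem. For the more direct problem of reconstruction from support functions, Guntuboyina [13] established the optimal $L_2$ rate.

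Here we ask what can be achieved with $k$ noisy shadows by any method at all, the choice of directions included. Theorems 6.1 and 7.2 give the answer. Up to a power of $\log k$, the smallest possible worst-case Hausdorff error is
$$k^{-2/(4n-3)}.$$
It is attained by Algorithm SequentialBright, which works in $O(\log k)$ stages and uses its current estimate to decide where to look next. Such feedback is necessary, because Theorem 7.2 also gives a lower bound of order $k^{-1/(3n-3)}$ for directions fixed in advance. An advantage of this kind was found by Simchowitz, Jamieson, Suchow and Griffiths [18] for directly observed convex functions of one variable.

The exponent is dictated by curved sharp edges. At resolution $\varepsilon$, such an edge consists of about $\varepsilon^{-1/2}$ straight pieces. Each piece can be altered by $\varepsilon$ so that the brightness changes by only $\varepsilon^{n-1}$, and essentially only in directions nearly parallel to that piece. Each piece therefore needs $\varepsilon^{-2(n-1)}$ measurements of its own. The main task is to prove that no convex body is harder than this.

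The same method settles a question about exact data. Gardner and Milanfar [11] used the stability theorem above to estimate how fine a net of directions guarantees a given accuracy. Theorem 8.1 shows that the true worst-case error for a $\Delta$-net is $\Delta^{2/n}$, up to a logarithmic factor.

Both upper bounds come from Theorem 5.3, which measures the data in a family of norms adapted to the caps of the body. The caps are studied in Section 3, in the spirit of the cap coverings of [8] and [1], with the help of the logarithmic Laplace transform (compare [4]). Section 4 decomposes differences of support functions accordingly. Section 5 gives a uniform estimate for the linearized Minkowski problem. Since the curvature is arbitrary, the doubling conditions behind the theory of Caffarelli and Gutiérrez [5] are unavailable. We use instead an obstacle problem, a Monge–Ampère analog of partial balayage [14].

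We have not tried to optimize the logarithmic factors or the running time, and we do not determine the rate of the least squares algorithm of [10].

**2. Definitions, notation and preliminaries.** Throughout, $n\ge3$ and $d=n-1$. We write $B$ for the unit ball, $V$ for volume and $dv$ for the uniform probability measure on $S^{n-1}$. The operator norm of a matrix $T$ is $\|T\|$. The variation of a signed measure $\mu$ is $|\mu|$, and its total variation is $\|\mu\|$. *Homogeneous* means positively homogeneous of degree one.

A *body* is an origin-symmetric convex body, and it is *smooth* if its boundary is $C^\infty$ with positive curvature. We denote the support function and surface area measure of $K$ by $h_K$ and $S_K$, and the Hausdorff metric by $\delta$. For an even signed measure $\mu$ on $S^{n-1}$, let
$$b_\mu(x)=\tfrac12\int|x\cdot u|\,d\mu(u),\qquad x\in\mathbb R^n.$$
By Cauchy's formula, the brightness function of $K$ is $b_K=b_{S_K}$.

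Fix $0<r<R$, and let $\mathcal K(r,R)$ be the class of bodies with $rB\subset K\subset RB$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $n,r,R$ unless we say otherwise.

We use standard facts from [17], notably Minkowski's inequality
$$\frac1n\int h_Y\,dS_X\ge V(X)^{d/n}V(Y)^{1/n}.\tag{1}$$
The Wulff shape of a positive even continuous function $g$ is $[g]=\{x:x\cdot u\le g(u)\text{ for all }u\in S^{n-1}\}$. We have $h_{[g]}\le g$, with equality $S_{[g]}$-almost everywhere. By Aleksandrov's lemma ([17], Section 7.5), for even continuous $f$,
$$\frac{d}{dt}\Big|_{t=0}V([h_X+tf])=\int f\,dS_X.\tag{2}$$
The Monge–Ampère measure of a convex function assigns to a Borel set the volume of its subgradient image. It is weakly continuous under locally uniform convergence [9].

The next proposition collects known results. Part (i) is Minkowski's theorem together with the regularity theorem in [7]. For (ii), see [11], Lemma 4.2, or the proof of [10], Theorem 7.2. Part (iii) is Diskant's theorem ([17], Theorem 8.5.1).

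PROPOSITION 2.1. (i) *A finite even measure on $S^{n-1}$ that is not concentrated on a great sphere is the surface area measure of a unique body. This body is smooth if the measure has a positive $C^\infty$ density.*

(ii) *There are $r_0,R_0>0$, depending only on $n,r,R$, such that every body with $b_{rB}\le b_K\le b_{RB}$ belongs to $\mathcal K(r_0,R_0)$.*

(iii) *If $K,L\in\mathcal K(r_0,R_0)$, then $\delta(K,L)\le C\|S_K-S_L\|^{1/n}$.*

We choose the unit of length so that $r_0\ge2$.

LEMMA 2.2. *If $X,Y$ are bodies with $B/2\subset X\subset Y\subset2R_0B$, then*
$$V(Y)-V(X)\le C\int(h_Y-h_X)\,dS_X.$$
*If also $h_X=h_Y$ outside a Borel set $\Omega\subset S^{n-1}$, then $S_Y(\Omega)\le CS_X(\Omega)$.*

PROOF. The first assertion follows on raising (1) to the $n$th power. For $u\notin\Omega$, the face of $X$ with normal $u$ is contained in that of $Y$, so $S_X\le S_Y$ outside $\Omega$. Hence
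$$\int_\Omega h_X\,d(S_Y-S_X)\le\int h_X\,d(S_Y-S_X)\le n(V(Y)-V(X))\le CS_X(\Omega).\qquad\square$$

LEMMA 2.3. *Let $f$ be convex on $\mathbb R^m$, and let $l$ be an affine function supporting $f$ at $x$. With $\operatorname{tr}D^2f$ regarded as a measure,*
$$\sup_{|y-x|\le\rho}(f-l)(y)\le C(m)\,\rho^{2-m}(\operatorname{tr}D^2f)(\{y:|y-x|\le2\rho\}).$$

PROOF. The mean $\bar f(t)$ of $f-l$ over the sphere $|y-x|=t$ is convex in $t$ and vanishes at $0$. Thus $\bar f(2\rho)\le2\rho\bar f'_-(2\rho)$, which the divergence theorem bounds as required. Since $f-l$ is nonnegative and subharmonic, the left-hand side is at most $C(m)\bar f(2\rho)$. □

Let $H_1,H_2,\dots$ be an orthogonal basis of even spherical harmonics, ordered by degree and normalized by $\|H_l\|_\infty=1$. Fix a large integer $p=p(n)$. For a symmetric positive definite matrix $T$, define
$$[\mu]_T=\sup\Big\{\Big|\int f(Tu)\,d\mu(u)\Big|:f\text{ homogeneous},\ \|f\|_{C^p(S^{n-1})}\le1\Big\}.$$
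We call $T$ and $T'$ *$\Lambda$-equivalent* if $\Lambda^{-1}|Tx|\le|T'x|\le\Lambda|Tx|$ for all $x$. In that case the chain rule gives
$$[\mu]_{T'}\le C\Lambda^{2p}[\mu]_T.\tag{3}$$

LEMMA 2.4. *If $p$ is large enough, then for every even signed measure $\mu$,*
$$[\mu]_T\le C\sup_{l\ge1}\frac1l\Big|\int b_\mu(Tv)H_l(v)\,dv\Big|.$$

PROOF. On the sphere, $\frac12\int|y\cdot v|H_l(v)\,dv=\lambda_lH_l(y)$, where $\lambda_l\ne0$ and $1/|\lambda_l|$ grows at most polynomially [12]. For large $p$, the even part $\sum c_lH_l$ of an admissible $f$ therefore satisfies $\sum l|c_l/\lambda_l|\le C$. By homogeneity and the symmetry of $T$,
$$\int f(Tu)\,d\mu(u)=\sum_l\frac{c_l}{\lambda_l}\int b_\mu(Tv)H_l(v)\,dv.\qquad\square$$

**3. Some properties of caps.** In this section and the next, $M\in\mathcal K(r_0,R_0)$ and $h=h_M$. For $\xi\in\mathbb R^n$ with $h(\xi)\ge1/2$, put
$$t_\xi(x)=h(\xi)-\xi\cdot x,\qquad D_t(\xi)=\{x\in M:t_\xi(x)\le t\},\qquad D(\xi)=D_1(\xi).$$
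Thus $D(\xi)$ is a cap of height $1/|\xi|$. Choose $x_\xi\in D_0(\xi)$. By convexity,
$$D_t(\xi)\subset x_\xi+t(D(\xi)-x_\xi),\qquad t\ge1.\tag{4}$$

Let $T_\xi=T_\xi^M$ be the symmetric positive definite matrix for which $T_\xi B$ is the Löwner ellipsoid of $D(\xi)-D(\xi)$. Then $|T_\xi e|$ is between $1$ and $\sqrt n$ times the oscillation of $x\mapsto e\cdot x$ on $D(\xi)$, and $\det T_\xi$ is comparable to $V(D(\xi))$. The cap contains a translate of $M/(2h(\xi))$. Hence
$$c|e|/|\xi|\le|T_\xi e|\le C|e|,\qquad1\le|T_\xi\xi|\le\sqrt n.\tag{5}$$
Let $E(\xi,\rho)=\{\zeta:|T_\xi(\zeta-\xi)|\le\rho\}$.

LEMMA 3.1. *Let $|\xi|\ge1$ and $\zeta\in E(\xi,1/2)$.*

(i) *We have $0\le h(\zeta)-\zeta\cdot x_\xi\le1/2$, $\ h(\xi)/4\le h(\zeta)\le2h(\xi)$ and $D_0(\zeta)\subset D(\xi)$.*

(ii) *The matrix $T_\zeta$ is $3\sqrt n$-equivalent to $T_\xi$ and $2\sqrt n$-equivalent to $T_{2\zeta}$.*

(iii) *If $P\in\mathcal K(r_0,R_0)$, then $T_\xi^P$ is $C(1+|\xi|\delta(M,P))$-equivalent to $T_\xi^M$.*

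PROOF. Let $x\in M$ and $t=t_\xi(x)$. By (4), $|(\zeta-\xi)\cdot(x_\xi-x)|\le(1+t)/2$, so
$$(t-1)/2\le\zeta\cdot(x_\xi-x)\le(3t+1)/2.$$
This gives the first assertion of (i), and then $(t-1)/2\le t_\zeta(x)\le(3t+2)/2$. Taking $x=0$, for which $t=h(\xi)\ge2$, gives the second assertion, and the third is immediate. We also obtain $D(\zeta)\subset D_3(\xi)$ and $D(\xi)\subset D_3(\zeta)$. Together with $D(\zeta)=D_2(2\zeta)$ and (4), this proves (ii).

If $\theta=\delta(M,P)$, then $M\subset(1+\theta)P$. Consequently $(1+\theta)^{-1}D(\xi)$ lies in the cap $D_t(\xi)$ of $P$ with $t=1+C\theta|\xi|$. Now use (4) and interchange $M$ and $P$. □

Let $\rho_0=1/(32(9n+1))$. For $j\ge0$, choose a maximal set $\Xi_j\subset2^jS^{n-1}$ such that the ellipsoids $E(\xi,\rho_0)$, $\xi\in\Xi_j$, are disjoint. Denote the family $(T_\xi)_{\xi\in\Xi_j}$ by $\mathcal T_j(M)$. By maximality and Lemma 3.1(ii), the ellipsoids $E(\xi,1/32)$ cover $2^jS^{n-1}$.

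Call $\xi\in\Xi_j$ and $\xi'\in\Xi_{j'}$ *neighbors* if $|j-j'|\le1$ and $2^{-j}E(\xi,1/2)$ meets $2^{-j'}E(\xi',1/2)$. Neighbors have $C$-equivalent matrices. A comparison of volumes then shows that each point has at most $C$ neighbors.

LEMMA 3.2. *Let $F(\zeta)=\log\int_Me^{\zeta\cdot x}dx$. There is a constant $C_0$ such that, whenever $h(\zeta)\ge1/2$,*
$$\nabla F(\zeta)\in D_{C_0}(\zeta)\qquad\text{and}\qquad cT_\zeta^2\le D^2F(\zeta)\le CT_\zeta^2.$$

PROOF. The gradient and Hessian are the mean and covariance of the probability density on $M$ proportional to $\exp(-t_\zeta)$. By (4), $V(D_t(\zeta))\le t^nV(D(\zeta))$ for $t\ge1$. Therefore $t_\zeta$ has second moment at most $C$, and the density is at least $c/V(D(\zeta))$ on $D(\zeta)$.

The moment bound gives the first assertion. It also gives the upper bound, since $|e\cdot(x-x_\zeta)|\le(1+t_\zeta(x))|T_\zeta e|$. The lower bound holds because the variance of a linear function under the uniform distribution on a convex set is at least $c$ times its squared oscillation. □

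The next lemma is the source of the exponent in our main result.

LEMMA 3.3. *The family $\mathcal T_j(M)$ has at most $C2^{jn}$ members, and*
$$\sum_{T\in\mathcal T_j(M)}\Big(\frac{\|T\|}{\det T}\Big)^2\le C2^{j(2n-3/2)}.$$

PROOF. The disjoint ellipsoids $E(\xi,\rho_0)$ have volume $c/\det T_\xi$ and lie in $C2^jB$. Using Lemma 3.2, the divergence theorem and $|\nabla F|\le R_0$, we get
$$\sum\frac1{\det T}\le C2^{jn},\qquad\sum\frac{\|T\|^2}{\det T}\le C\int_{C2^jB}\operatorname{tr}D^2F\le C2^{jd}.$$
The first bound gives the cardinality, as $\det T\le C$. The Cauchy–Schwarz inequality gives $\sum\|T\|/\det T\le C2^{j(d+1/2)}$, and each term of this sum is at most $C2^{jd}$ by (5). □

**4. Differences of support functions.** For an even signed measure $\mu$, let $N_M(\mu)$ be the least $N$ such that
$$\Big|\int(h-h_X)\,d\mu\Big|\le N\,S_X(\{h_X<h\})$$
for all bodies $X$ with $M/4\subset X\subset M$. Our aim is to bound $N_M(\mu)$ in terms of the numbers $[\mu]_T$.

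Fix such an $X$, and put
$$\phi=h-h_X,\qquad\Omega=\{u\in S^{n-1}:\phi(u)>0\},\qquad m=S_X(\Omega).$$
By Lemma 2.2, $S_M(\Omega)\le Cm$.

Call $\xi\in\Xi_j$ *active* if $\phi>C_0$ throughout $E(\xi,1/4)$. In that case choose $x'_\xi\in X$ with $\xi\cdot x'_\xi=h_X(\xi)$, and set
$$l_\xi(\zeta)=(x_\xi-x'_\xi)\cdot\zeta,\qquad\omega_\xi=1+\sup_{\zeta\in E(\xi,1/8)}(h_X(\zeta)-x'_\xi\cdot\zeta).$$
For inactive $\xi$, set $l_\xi=0$ and $\omega_\xi=3C_0+2$. In both cases,
$$|\phi-l_\xi|\le\omega_\xi\qquad\text{on }E(\xi,1/8).\tag{6}$$
For active $\xi$ this follows from Lemma 3.1(i). For inactive $\xi$, the concave function $x_\xi\cdot\zeta+1/2-h_X(\zeta)$ lies between $\phi$ and $\phi+1/2$ on $E(\xi,1/2)$. It is nonnegative there, so its values on $E(\xi,1/4)$ differ by a factor of at most $3$, and (6) follows.

LEMMA 4.1. *For every $j\ge0$,*
$$\sum_{\xi\in\Xi_j\text{ active}}\omega_\xi\det T_\xi\le C2^{-j}m.$$

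PROOF. Let $G=F+h_X$, and work in the coordinates $y=T_\xi(\zeta-\xi)$. By Lemmas 3.1 and 3.2, $D^2F\ge c\,\mathrm{Id}$ for $|y|<1/2$. For positive semidefinite $A$ we have $\det(c\,\mathrm{Id}+A)\ge c^n+c^{n-1}\operatorname{tr}A$. Mollifying $h_X$, we see that the Monge–Ampère measure of $G$ on this ball dominates $c(dy+\operatorname{tr}D^2h_X)$. We apply Lemma 2.3 and return to the original coordinates to obtain
$$V\big(\partial G(E(\xi,1/4))\big)\ge c\,\omega_\xi\det T_\xi,\tag{7}$$
where $\partial G$ is the subdifferential.

Let $\xi\in\Xi_j$ be active and $\zeta\in E(\xi,1/4)$. Each $x\in\partial G(\zeta)$ lies in $M+X$ and satisfies $\zeta\cdot x\ge h_{M+X}(\zeta)-C_0$. Moreover, $\phi(\zeta)>C_0$ and $|\zeta|\ge c2^j$. Hence, for a suitable $\tau=C2^{-j}$, the point $x$ lies outside
$$Y=[h_{M+X}-\min\{\tau,\phi\}].$$
We have $2X\subset Y\subset M+X$, and the three support functions agree outside $\Omega$. The two parts of Lemma 2.2 give
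$$V((M+X)\setminus Y)\le C\tau S_Y(\Omega)\le C\tau m.$$
Since the ellipsoids $E(\xi,1/4)$ have bounded overlap, summing (7) completes the proof. □

THEOREM 4.2. *Let $J\ge1$ be an integer. Suppose that $|\mu|\le\Gamma S_M$, and that $[\mu]_T\le\eta2^j\det T$ for all $T\in\mathcal T_j(M)$ and $0\le j\le J$. Then*
$$N_M(\mu)\le C(\Gamma2^{-J}+J\eta).$$

PROOF. We use the usual partition of unity for a slowly varying metric ([15], Section 1.4). Fix a smooth $\vartheta:\mathbb R^n\to[0,1]$ that equals $1$ on $B/32$ and is supported in $B/16$. Order $\Xi_j$, and put
$$\vartheta_\xi(\zeta)=\vartheta(T_\xi(\zeta-\xi)),\qquad\chi_\xi=\vartheta_\xi\prod_{\xi'<\xi}(1-\vartheta_{\xi'}).$$
These functions sum to $1$ on $2^jS^{n-1}$. Only neighbors of $\xi$ affect the product, so $\|\chi_\xi\circ T_\xi^{-1}\|_{C^p}\le C$. Define
$$\phi_j(u)=\sum_{\xi\in\Xi_j}\chi_\xi(2^ju)\,l_\xi(u),\qquad u\in S^{n-1}.$$

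We first estimate $\phi-\phi_J$. For $\xi\in\Xi_J$, Lemma 3.1(i) shows that every point of $M$ with a normal $u$ satisfying $\chi_\xi(2^Ju)\ne0$ lies on the boundary of $D(\xi)$. This cap contains a ball of radius $c2^{-J}$, so its surface area is at most $C2^J\det T_\xi$. For these $u$, (6) gives $|\phi-l_\xi|(u)\le2^{-J}\omega_\xi$. When $\xi$ is inactive, $\phi-l_\xi$ also vanishes outside $\Omega$. Hence
$$\int|\phi-\phi_J|\,dS_M\le C2^{-J}S_M(\Omega)+C\sum_{\xi\in\Xi_J\text{ active}}\omega_\xi\det T_\xi\le C2^{-J}m.\tag{8}$$

Next, $(\phi_{j+1}-\phi_j)(u)$ is the sum over $\xi\in\Xi_j$ and $\xi'\in\Xi_{j+1}$ of the terms $2^{-j}g(2^ju)$, where
$$g(\zeta)=\chi_\xi(\zeta)\chi_{\xi'}(2\zeta)(l_{\xi'}-l_\xi)(\zeta).$$
If $g\ne0$, then $\xi,\xi'$ are neighbors and at least one is active. Let $\omega=\omega_\xi+\omega_{\xi'}$. By (6), $|l_{\xi'}-l_\xi|\le\omega$ on a translate of $cT_\xi^{-1}B$ centered in the support of $g$. By linearity, $|(l_{\xi'}-l_\xi)(\zeta)|\le C\omega|T_\xi\zeta|$ everywhere. Thus $\tilde g=g\circ T_\xi^{-1}$ has $C^p$ norm at most $C\omega$, and by (5) it is supported in $\{1/2\le|y|\le C\}$.

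We can write $2^{-j}g(2^ju)=f(T_\xi u)$ with the homogeneous function
$$f(y)=\kappa(y)\,\tilde g(y/\kappa(y)),\qquad\kappa(y)=|2^{-j}T_\xi^{-1}y|.$$
Here $\|2^{-j}T_\xi^{-1}\|\le C$, and $c\le\kappa\le C$ at unit vectors in the support of $f$. So $\|f\|_{C^p(S^{n-1})}\le C\omega$, and the $\mu$-integral of this term is at most $C\omega\eta2^j\det T_\xi$ in absolute value. Summing over neighbors and using Lemma 4.1 at levels $j$ and $j+1$, we obtain
$$\Big|\int(\phi_{j+1}-\phi_j)\,d\mu\Big|\le C\eta m.$$
The same bound holds for $\phi_0$, because $|l_\xi(\zeta)|\le C|\zeta|\le C|T_\xi\zeta|$ when $|\xi|=1$. Adding these bounds to $\Gamma$ times (8) proves the theorem. □

**5. The linearized Minkowski problem and stability.** Let $M\in\mathcal K(r_0,R_0)$ be smooth, with $h=h_M$. For $w\in C^2(S^{n-1})$, let $A[w]=\nabla^2w+w\,\mathrm{Id}$, where $\nabla^2$ is the spherical Hessian. The density of $S_M$ is $\det A[h]$, so the first variation of $S_M$ in the direction $w$ is
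$$\mathcal L_Mw=\operatorname{tr}(A[h]^{-1}A[w])\,S_M.$$
For a body $X$, let $\nu_X$ be the mixed area measure $S(X,M,\dots,M,\cdot)$ multiplied by $h/(nV(M))$. Then $\nu=\nu_M$ is a probability measure. If $\mu=\mathcal L_Mw$ and $z=w/h$, the symmetry of mixed volumes gives
$$\nu_X(S^{n-1})=\int\frac{h_X}h\,d\nu,\qquad\int(h_X-h)\,d\mu=n(n-1)V(M)\int z\,d(\nu_X-\nu).\tag{9}$$

LEMMA 5.1. *If $S_X=qS_M$ with $1/2\le q\le2$, then $\nu_X\ge q^{1/d}\nu$.*

PROOF. For smooth $X$, apply the arithmetic–geometric mean inequality to the eigenvalues of $A[h]^{-1}A[h_X]$. In general, approximate $q$ in $L_1$ by smooth even functions with the same bounds. By Proposition 2.1 the corresponding bodies are smooth and converge to $X$, and mixed area measures are weakly continuous. □

THEOREM 5.2. *Let $w$ be even, and suppose that $\mu=\mathcal L_Mw$ satisfies $|\mu|\le\Gamma S_M$. Then for every integer $J\ge1$,*
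$$\|w\|_\infty\le C\big(J^3N_M(\mu)+J^2\Gamma2^{-J}\big).$$

PROOF. Write $N=N_M(\mu)$. Changing sign if necessary, assume that $\max z=\|z\|_\infty$. Let $Z(m)$ be the largest $\nu$-average of $z$ over a symmetric set of $\nu$-measure $m$. Then $Z(m)\to\|z\|_\infty$ as $m\to0$.

*Step 1: an obstacle problem.* Let $m=2^{-i}$ and $\tau=i^{-2}$, where $i\ge i_0$ and $i_0$ is a large constant. Choose a symmetric set $A$ attaining $Z(m)$. Let $g=1+\tau$ on $A$ and $g=1-\tau$ elsewhere. By Blaschke's selection theorem, some body $X$ maximizes
$$\log V(X)-n\int g\,\frac{h_X}h\,d\nu\qquad\text{subject to }X\subset M.$$
Put
$$\lambda=V(X)/V(M),\qquad\varphi=1-h_X/h,\qquad e=\int\varphi\,d\nu,\qquad\Omega=\{\varphi>0\}.$$
Inequality (1) and comparison with the competitor $M$ give
$$ne\le-\log\lambda\le n\int g\varphi\,d\nu.$$
Thus $\int(g-1)\varphi\,d\nu\ge0$, which means that $e\le2\int_A\varphi\,d\nu\le2m\|\varphi\|_\infty$. We also get $1-\lambda\le2ne$.

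The set $M\setminus X$ contains the interior of a translate of $\frac12\|\varphi\|_\infty M$. So $(\|\varphi\|_\infty/2)^n\le1-\lambda\le4nm\|\varphi\|_\infty$. For large $i_0$ it follows that $M/4\subset X$ and
$$\|\varphi\|_\infty\le Cm^{1/d},\qquad e+(1-\lambda)\le Cm^{1+1/d}\le\tau^2m.\tag{10}$$

Now take competitors $[h_X+tf]$ and use (2). Nonpositive $f$ show that $S_X\ge\lambda gS_M$. Functions $f$ with compact support in $\Omega$ show that equality holds on $\Omega$. Outside $\Omega$, the faces of $X$ and of the strictly convex body $M$ coincide, so $S_X=S_M$ there. Hence $S_X=qS_M$, where $q=\lambda g$ on $\Omega$ and $q=1$ elsewhere. Since $\lambda(1+\tau)>1$, we have $A\subset\Omega$ up to a null set.

*Step 2: comparison of averages.* Let $f=1_A-1_{\Omega\setminus A}$. By (10), $|q-1-\tau f|\le2\tau^2m$ almost everywhere. The identity $\int q(1-\varphi)\,d\nu=\lambda$ gives $\int q\,d\nu=1+O(\tau^2m)$. Therefore
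$$\int f\,d\nu=O(\tau m),\qquad\nu(\Omega)=2m+O(\tau m),\qquad\int\Big|q^{1/d}-1-\frac\tau df\Big|\,d\nu\le C\tau^2m.$$
By Lemma 5.1, the measure $\nu_X-q^{1/d}\nu$ is nonnegative. Its mass is at most $C\tau^2m$, because $\nu_X(S^{n-1})\le1$. Consequently,
$$\Big\|\nu_X-\nu-\frac\tau df\nu\Big\|\le C\tau^2m.$$
We integrate $z$ against this measure and use (9). Since
$$\int fz\,d\nu=2\int_Az\,d\nu-\int_\Omega z\,d\nu\ge2m(Z(m)-Z(2m))-C\tau m\|z\|_\infty,$$
the result is
$$Z(m)-Z(2m)\le C\tau\|z\|_\infty+\frac C{\tau m}\Big|\int(h-h_X)\,d\mu\Big|.$$
The last absolute value is at most $Cm\min\{N,\Gamma m^{1/d}\}$, by the definition of $N$ and (10). We sum over $i\ge i_0$, using the first bound for $i\le dJ$ and the second for $i>dJ$. The constants above do not depend on $i_0$, so we can fix $i_0$ so large that
$$\|z\|_\infty\le Z(2^{1-i_0})+\tfrac14\|z\|_\infty+C(J^3N+J^2\Gamma2^{-J}).\tag{11}$$

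*Step 3: the largest scale.* Now let $f=\operatorname{sgn}z$ and $\bar f=\int f\,d\nu$. For small $\tau>0$, define $X$ by $S_X=(1+\tau f)S_M$. Proposition 2.1 gives $\delta(X,M)\le C\tau^{1/n}$, and (1) gives $V(X)/V(M)\le(1+\tau\bar f)^{n/d}$. Hence
$$\nu_X(S^{n-1})=\frac{V(X)}{V(M)}-\tau\int f\frac{h_X}h\,d\nu\le1+\frac\tau d\bar f+C\tau^{1+1/n}.$$
As before, Lemma 5.1 yields $\|\nu_X-\nu-(\tau/d)f\nu\|\le C\tau^{1+1/n}$. Also,
$$h_X-h=2(h-h_{M/2})-2(h-h_{X/2}),$$
and both $M/2$ and $X/2$ lie between $M/4$ and $M$. So (9) gives
$$\int|z|\,d\nu\le C\tau^{1/n}\|z\|_\infty+CN/\tau.$$
(A related nonlinear $L_1$ estimate is proved in [2].) For a sufficiently small constant $\tau$, this implies $Z(2^{1-i_0})\le\frac14\|z\|_\infty+CN$. Substitution in (11) finishes the proof. □

We can now prove the stability theorem on which both applications rest. It converts a rough approximation $P$ of $K$ into finitely many conditions that certify a better one. Put $a=4(2p+n)$.

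THEOREM 5.3. *There are constants $C_1\ge2R$ and $c_1>0$ with the following property. Let $J\ge1$ be an integer, let $\varepsilon_J=C_1J^42^{-J}$, and let $K,L,P\in\mathcal K(r,R)$ with $\delta(K,P)\le2\varepsilon_J$. If*
$$[S_K-S_L]_T\le c_1J^{-a}2^{j-J}\det T\qquad\text{for all }T\in\mathcal T_j(P),\ 0\le j\le J,\tag{12}$$
*then $\delta(K,L)\le\varepsilon_J$.*

PROOF. Smooth bodies are dense in $\mathcal K(r,R)$, and the finitely many left-hand sides in (12) are continuous in $K$ and $L$. We may therefore assume that $K$ and $L$ are smooth, at the cost of replacing $2\varepsilon_J$ by $3\varepsilon_J$ and $c_1$ by $2c_1$.

Let $\mu=S_L-S_K$, and define $K_t$ by $S_{K_t}=S_K+t\mu$, $0\le t\le1$. By Proposition 2.1 these bodies are smooth and belong to $\mathcal K(r_0,R_0)$. The kernel of the self-adjoint elliptic operator $\mathcal L_{K_t}$ consists of the linear functions (see [7]), so it is invertible on even functions in Hölder spaces. By the implicit function theorem and uniqueness, $t\mapsto h_{K_t}$ is continuously differentiable into $C^2(S^{n-1})$. Its derivative $w_t$ satisfies $\mathcal L_{K_t}w_t=\mu$. Moreover, $|\mu|\le\Gamma_tS_{K_t}$ with $\Gamma_t=1/\min\{t,1-t\}$.

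Let $t_1\le1$ be maximal such that $\delta(K,K_t)\le\varepsilon_J$ for all $t\le t_1$. For these $t$ we have $\delta(K_t,P)\le4\varepsilon_J$. By Lemma 3.1(ii) and (iii), every $T\in\mathcal T_j(K_t)$ with $j\le J$ is $CC_1J^4$-equivalent to a member of $\mathcal T_j(P)$. If $c_1$ is small enough in terms of $C_1$, then (3) and (12) give $[\mu]_T\le2^{j-J}\det T$.

Theorem 4.2 with $\eta=2^{-J}$ and Theorem 5.2 now yield
$$\|w_t\|_\infty\le CJ^3(\Gamma_t+J)2^{-J}.$$
We integrate this over $[0,t_1]\cap[2^{-nJ},1-2^{-nJ}]$ and apply Proposition 2.1(iii) on the remaining intervals. This gives $\delta(K,K_{t_1})\le C'J^42^{-J}$, with $C'$ independent of $C_1$. Choosing $C_1>C'$ forces $t_1=1$. □

**6. Reconstruction from sequential measurements.** A *procedure* with $k$ measurements observes
$$y_i=b_K(u_i)+W_i,\qquad i=1,\dots,k,$$
and returns a convex body $\hat K$. The $W_i$ are independent $N(0,\sigma^2)$ variables, with $\sigma>0$. Each direction $u_i$ may depend on the earlier observations and on independent auxiliary randomness. In this section constants may also depend on $\sigma$.

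Fix a dense sequence of polytopes in $\mathcal K(r,R)$, and write
$$\alpha_l(T,K)=\int b_K(Tv)H_l(v)\,dv.$$
Let $c_2=c_1/(2C)$, where $C$ is the constant in Lemma 2.4, and let $C_2$ be a sufficiently large constant.

ALGORITHM SEQUENTIALBRIGHT.

*Input*: The numbers $r,R,\sigma$; an integer $I\ge2$; access to noisy brightness measurements of an unknown $K\in\mathcal K(r,R)$.

*Task*: Find a polytope $P_I$ within distance $\varepsilon_I$ of $K$.

*Action*: Let $P_1$ be the first polytope of the fixed sequence. For $J=2,\dots,I$, carry out two phases.

*Phase* I: For each $0\le j\le J$ and $T\in\mathcal T_j(P_{J-1})$, put
$$\theta_T=c_2J^{-a}2^{j-J}\det T,\qquad m_T=\lceil C_2I\|T\|^2/\theta_T^2\rceil.$$
Draw independent uniform vectors $v_1,\dots,v_{m_T}\in S^{n-1}$. Take a measurement $y_i$ in each direction $Tv_i/|Tv_i|$, and set
$$\hat\alpha_l(T)=\frac1{m_T}\sum_{i=1}^{m_T}|Tv_i|\,y_iH_l(v_i).$$

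*Phase* II: Let $P_J$ be the first polytope $P$ of the sequence such that
$$|\hat\alpha_l(T)-\alpha_l(T,P)|\le l\theta_T\tag{13}$$
for all these $T$ and all $l\ge1$. If there is none, let $P_J=P_{J-1}$. □

The constraints (13) are linear in $S_P$, and all but finitely many hold automatically. Taking the first solution merely ensures measurability.

THEOREM 6.1. *For every sufficiently large $k$ there is an $I$ such that Algorithm SequentialBright uses at most $k$ measurements and, for each $K\in\mathcal K(r,R)$,*
$$\delta(K,P_I)\le Ck^{-2/(4n-3)}(\log k)^a$$
*with probability at least $1-k^{-2}$. The same bound holds for $\mathbb E\,\delta(K,P_I)$.*

PROOF. Whatever the observations, Lemma 3.3 bounds the number of measurements by
$$C\sum_{J=2}^I\sum_{j=0}^JIJ^{2a}4^{J-j}2^{j(2n-3/2)}\le C_3I^{2a+1}2^{I(2n-3/2)}.$$
Let $I$ be the largest integer for which the right-hand side is at most $k$. Then $I$ is comparable to $\log k$, and $\varepsilon_I\le Ck^{-2/(4n-3)}(\log k)^a$.

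Conditionally on the earlier stages, $\hat\alpha_l(T)$ is an average of $m_T$ independent variables with mean $\alpha_l(T,K)$ and sub-Gaussian norm at most $C\|T\|$. Hence
$$\Pr\big(|\hat\alpha_l(T)-\alpha_l(T,K)|>l\theta_T/2\big)\le2\exp(-cC_2Il^2).$$
At most $C2^{nI}$ matrices occur altogether. If $C_2$ is large, then with probability at least $1-k^{-2}$ none of these deviations occurs.

On this event we prove by induction that $\delta(K,P_J)\le\varepsilon_J$. For $J=1$ this holds because $\varepsilon_1\ge R$. At stage $J$, every polytope close enough to $K$ satisfies (13), so $P_J$ does too. Thus
$$|\alpha_l(T,K)-\alpha_l(T,P_J)|\le2l\theta_T,$$
and Lemma 2.4 gives (12) with $L=P_J$ and $P=P_{J-1}$. Since $\varepsilon_{J-1}\le2\varepsilon_J$, Theorem 5.3 completes the induction. The bound in expectation follows because the error never exceeds $R$. □

If the algorithm is run for each $k$, the Borel–Cantelli lemma shows that the bound holds almost surely for all large $k$. This is the form in which the rates in [10] are stated.

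**7. Optimality of the rate.** We begin with a body that has a circular edge. Let $y_0=(0,1,\dots,1)$ and $r<r'<r''<R$. Let $O$ be the orbit of $r''y_0/|y_0|$ under rotations of the first two coordinates, and put
$$K_*=\operatorname{conv}(r'B\cup O\cup-O).$$
On a small open ball $U$ about $y_0$, of radius at most $1/2$,
$$h_{K_*}(x)=\frac{r''}{|y_0|}\Big(\sqrt{x_1^2+x_2^2}+x_3+\dots+x_n\Big).\tag{14}$$

For small $\varepsilon>0$ and $\ell\in\{\sqrt\varepsilon,1\}$, let
$$T=\operatorname{diag}(\ell,\varepsilon,\dots,\varepsilon),\qquad\kappa=\varepsilon/\ell,$$
and let $Q$ be the radial projection of $T^{-1}U$ to the sphere. Call a body $K$, which may depend on $\varepsilon$, *flat* if $h_K\circ T^{-1}$ differs on $U$ from a linear function by at most a constant independent of $\varepsilon$. The bodies $TB$ and $\varepsilon B$ are flat. So is $K_*$, by (14), since $\varepsilon T^{-1}U\subset U$ and $\ell^2\ge\varepsilon$. Sums and fixed multiples of flat bodies are flat.

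Fix a smooth function $G\ge0$, not identically zero, with compact support in $U$. Define an even signed measure $\mu_T$ by requiring that, for continuous homogeneous $f$,
$$\int f\,d\mu_T=\det T\int_{\mathbb R^n}\big(f(T^{-1}y)+f(-T^{-1}y)\big)\,\partial_1^{2n}G(y)\,dy.$$

LEMMA 7.1. (i) *The measure $\mu_T$ is concentrated on $Q\cup-Q$, and $|\mu_T|\le CS_{TB}$. In particular, $\|\mu_T\|\le C\varepsilon$.*

(ii) *For $v=(v_1,v')\in S^{n-1}$,*
$$|b_{\mu_T}(v)|\le C\varepsilon^d\,v_1^{2n}\big(v_1^2+|v'|^2/\kappa^2\big)^{1/2-n}.$$
*In particular, if $(v_1,v_2)=\varrho(\cos\theta,\sin\theta)$, then*
$$|b_{\mu_T}(v)|\le C\varepsilon^d\varrho\,\frac{\kappa^2}{\kappa^2+\sin^2\theta}.\tag{15}$$

(iii) *If $K$ is flat and $S_L-S_K=\gamma\mu_T$ on $Q$, where $\gamma>0$ is fixed, then $\delta(K,L)\ge c\varepsilon$, with $c$ independent of $\varepsilon$.*

PROOF. Part (i) follows from the transformation law
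$$\int f\,dS_{TX}=\det T\int f\circ T^{-1}\,dS_X,\tag{16}$$
valid for homogeneous $f$.

Next, $b_{\mu_T}(v)=\varepsilon^d\Phi(v_1,v'/\kappa)$, where $\Phi(x)=\int|x\cdot y|\,\partial_1^{2n}G(y)\,dy$. On functions of $x\cdot y$, the operator $\partial_1$ acts as $x_1/|x|$ times the derivative in the direction $x/|x|$. Integration by parts therefore gives $|\Phi(x)|\le Cx_1^{2n}|x|^{1-2n}$, which proves (ii).

Suppose that (iii) fails, so that $\delta(K,L)/\varepsilon\to0$ along a sequence. Let $X=T^{-1}K$ and $Y=T^{-1}L$. Then $\delta(X,Y)\to0$. After subtraction of a common linear function, $h_X$ and $h_Y$ are bounded on $U$. Along a subsequence they converge locally uniformly on the cone over $U$ to the same limit.

On an open hemisphere, a surface area measure is, up to a fixed positive continuous factor, the Monge–Ampère measure of the support function restricted to the tangent hyperplane. Hence $S_Y-S_X\to0$ vaguely on the radial projection of $U$. By (16), however, this difference equals $\gamma\mu_{\mathrm{Id}}$ there. The latter measure is not zero, as one sees by testing it with $y_1^{2n}|y\cdot y_0|^{1-2n}$. □

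THEOREM 7.2. *If $k/\sigma^2$ is sufficiently large, then every procedure with $k$ measurements satisfies*
$$\sup_{K\in\mathcal K(r,R)}\mathbb E\,\delta(K,\hat K)\ge c\,(\sigma^2/k)^{2/(4n-3)}.$$
*If the directions do not depend on the observations, the right-hand side may be replaced by $c\,(\sigma^2/k)^{1/(3n-3)}$.*

PROOF. By the chain rule, the Kullback–Leibler divergence between the laws of the data under $K$ and under $L$ is
$$\frac1{2\sigma^2}\,\mathbb E_K\sum_{i=1}^k(b_K-b_L)^2(u_i).\tag{17}$$
If this is at most $1/2$, Pinsker's inequality and Le Cam's two-point argument show that the expected error is at least $\delta(K,L)/8$ for one of the two bodies.

Take $\ell=\sqrt\varepsilon$ and $K=K_*+\varepsilon B$. By (14), one principal radius of $K$ is at least $c$ on $\pm Q$, and the others are at least $\varepsilon$. So $S_K$ has density at least $c\varepsilon^{d-1}$ there. The density of $S_{TB}$ is
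$$(\det T)^2|Tu|^{-n-1}\le\varepsilon^{d-1}.$$
Thus $\gamma|\mu_T|\le S_K/2$ for a small constant $\gamma$, and there is a body $L$ with $S_L=S_K+\gamma\mu_T$. For small $\varepsilon$, Proposition 2.1 shows that both bodies lie in $\mathcal K(r,R)$. Lemma 7.1 gives $\delta(K,L)\ge c\varepsilon$.

The body $K$ is invariant under rotations of the first two coordinates, so the same holds for each rotated copy $L_\theta$ of $L$. By (15), for every direction $v$,
$$\int_0^{2\pi}(b_K-b_{L_\theta})^2(v)\,d\theta\le C\varepsilon^{2d}\kappa=C\varepsilon^{2n-3/2}.$$
The law of the $u_i$ in (17) does not depend on $\theta$. Hence, for some $\theta$, the divergence is at most $Ck\varepsilon^{2n-3/2}/\sigma^2$. Taking $\varepsilon=c(\sigma^2/k)^{2/(4n-3)}$ proves the first assertion.

For the second, take $\ell=1$ and $K=K_*+\gamma_0TB$, with a small constant $\gamma_0$. Then $S_K\ge\gamma_0^dS_{TB}$, and we construct $L$ as before. Lemma 7.1(ii) gives $\int(b_K-b_L)^2\,dv\le C\varepsilon^{3d}$. The law of the directions is now the same for all bodies, so we may average over a common rotation of $K$ and $L$. For some rotation, (17) is at most $Ck\varepsilon^{3d}/\sigma^2$, and we take $\varepsilon=c(\sigma^2/k)^{1/(3d)}$. □

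**8. Application to exact measurements.** A set $\mathcal U\subset S^{n-1}$ is a *$\Delta$-net* if every unit vector is within distance $\Delta$ of it. The following theorem applies to every reconstruction in $\mathcal K(r,R)$ that fits exact data, however it is computed.

THEOREM 8.1. *Let $\Delta>0$ be sufficiently small.*

(i) *If $K,L\in\mathcal K(r,R)$ and $b_K=b_L$ on a $\Delta$-net, then*
$$\delta(K,L)\le C\Delta^{2/n}(\log(1/\Delta))^a.$$

(ii) *There are a $\Delta$-net $\mathcal U$ with at most $C\Delta^{1-n}$ points and bodies $K,L\in\mathcal K(r,R)$ such that $b_K=b_L$ on $\mathcal U$ and $\delta(K,L)\ge c\Delta^{2/n}$.*

PROOF. (i) Let $\beta=b_K-b_L$. We claim that the mean of $|\beta|$ over any spherical cap of radius $s\in[\Delta,c]$ is at most $C\Delta^2/s$.

Restrict $\beta$ and $f=b_K+b_L$ to the tangent hyperplane at the center of the cap. Each point $x$ near the center is a convex combination $\sum\lambda_ix_i$ of zeros of $\beta$ within distance $C\Delta$ of $x$. Since $b_K$ and $b_L$ are convex, Lemma 2.3 gives
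$$|\beta(x)|\le\sum\lambda_if(x_i)-f(x)\le C\Delta^{2-d}(\operatorname{tr}D^2f)(\{y:|y-x|\le C\Delta\}).$$
As $f$ is Lipschitz, $\operatorname{tr}D^2f$ has mass at most $Cs^{d-1}$ on a ball of radius $Cs$. Integration in $x$ proves the claim.

For $T\in\mathcal T_j(K)$, a change of variables gives
$$\int|\beta(Tv)|\,dv=\int|\beta(v)|\psi(v)\,dv,\qquad\psi(v)=\frac{|T^{-1}v|^{-n-1}}{\det T},\qquad\int\psi\,dv\le\|T\|.$$
By (5), $\psi$ varies by a bounded factor on caps of radius $c2^{-j}$. Provided that $\Delta\le c2^{-j}$, the claim, Lemma 2.4 and (5) yield
$$[S_K-S_L]_T\le C\Delta^22^j\|T\|\le C\Delta^22^{jn}\det T.$$
Let $J$ be the largest integer with $C\Delta^22^{nJ}\le c_1J^{-a}$. Since $n\ge3$, the proviso holds for all $j\le J$ when $\Delta$ is small. Thus (12) holds with $P=K$, and
$$\delta(K,L)\le\varepsilon_J\le C\Delta^{2/n}(\log(1/\Delta))^a.$$

(ii) We use the notation of Section 7 with $\ell=1$ and $\varepsilon=(\Delta/2\pi)^{2/n}$, and put $N=\lceil\varepsilon^{-n/2}\rceil$. By (15), we can choose $C$ so that
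$$|b_{\mu_T}(v)|\le\tfrac12\varrho\,g_0(\theta),\qquad g_0(\theta)=\frac{C\varepsilon^{n+1}}{\varepsilon^2+\sin^2\theta}.$$
Let $g=g_0\sin2N\theta$. Let $\mu'$ be the even signed measure on the unit circle of the first coordinate plane with density $\frac12(g''+g)(\theta+\pi/2)$. The planar inversion formula for the cosine transform gives $b_{\mu'}(v)=\varrho\,g(\theta)$. Since $|g_0^{(i)}|\le C\varepsilon^{-i}g_0$ for $i=1,2$ and $N\ge1/\varepsilon$,
$$\|\mu'\|\le CN^2\int_0^{2\pi}g_0\,d\theta\le CN^2\varepsilon^n\le C.$$

Let $Y_0$ be the planar body whose length measure is $|\mu'|$ plus arc length, and let $Y=Y_0\times[-1,1]^{n-2}$. Then $Y\subset CB$ and $S_Y\ge|\mu'|$. Also, $Y$ is flat, since on $U$,
$$h_Y(T^{-1}y)=\varepsilon^{-1}\big(y_2h_{Y_0}(0,1)+y_3+\dots+y_n\big)+O(1).$$
Choose a small constant $\gamma_0$ and put $K=K_*+\gamma_0(TB+Y)$, so that $S_K\ge\gamma_0^d(S_{TB}+S_Y)$. For a sufficiently small constant $\gamma$, Proposition 2.1 provides a body $L$ with
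$$S_L=S_K+\gamma(\mu_T+\mu'),$$
and both bodies lie in $\mathcal K(r,R)$. The set $Q$ misses the support of $\mu'$, because $y_3>0$ on $U$. Lemma 7.1(iii) therefore gives $\delta(K,L)\ge c\varepsilon$.

Finally, $b_L-b_K$ vanishes when $\varrho=0$. When $\varrho>0$, it has the sign of $\sin2N\theta$ wherever $\sin2N\theta=\pm1$. Its zero set is thus a $(\pi/N)$-net. A maximal $(\pi/N)$-separated subset of this zero set has at most $CN^d$ points, and it is a $\Delta$-net because $2\pi/N\le\Delta$. □
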